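\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[left=2.2cm,right=2.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The fluctuations of the giant cluster for percolation on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bernoulli bond percolation on an arbitrary finite graph with arbitrary edge probabilities. We show that the variance of the size of the largest cluster is at most an absolute constant times the expected sum of the squared sizes of the other clusters. We also show that, for every function $f$, the variance of $\sum_C f(C)$ is at most an absolute constant times $\E\sum_C f(C)^2$, where the sums run over all clusters. Thus, up to a constant, the clusters never fluctuate more than a Poisson process with the same intensity, even at criticality. As applications, we obtain a central limit theorem for additive functionals of the clusters of $\Z^d$, in every dimension and at every parameter, under a second moment condition alone. We also find the upper large deviation exponent of the giant cluster of a random split tree. Our approach combines a martingale that always reveals the least influential edge with a moment bound for the number of contacts between distinct clusters.
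\end{abstract}

\section{Introduction}

Let $G$ be a large finite graph, and keep or remove its edges independently at random. The kept edges split $G$ into connected clusters $C_1,C_2,\dots$, which we list in decreasing order of size. In the supercritical regime $C_1$ is a giant cluster. Once its size is known to first order, the next question is how much it fluctuates.

The answer depends strongly on the graph. On the complete graph the fluctuations are Gaussian; see Stepanov \cite{Ste} and Bollob\'as and Riordan \cite{BR}. On a random recursive tree with $n$ vertices, when edges are removed with probability $c/\ln n$, they have order $n/\ln n$ and follow the continuous Luria--Delbr\"uck law; see Schweinsberg \cite{Sch} and Bertoin \cite{Be2}. Berzunza, Cai and Holmgren \cite{BCH} established the same behavior for non-lattice split trees, and their work is the starting point of ours. These very different answers have something in common: the fluctuations of the giant cluster have the order of $(\sum_{i\ge2}|C_i|^2)^{1/2}$. On the trees just mentioned, the next largest clusters have size of order $n/\ln n$ \cite{Be3,BH}. On the complete graph with edge probability $(1+\varepsilon)/n$ and $n^{-1/3}\ll\varepsilon\ll1$, both quantities have order $(n/\varepsilon)^{1/2}$ \cite{BR,JL}.

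Much less is known without such explicit structure. Uniqueness and sharp threshold theorems are available for expanders \cite{ABS,BBLR}, and uniqueness for transitive graphs \cite{EH}. On arbitrary weighted graphs, Aldous \cite{Ald} proved weak concentration of the time at which a giant cluster appears, and Hutchcroft \cite{Hut21} proved that $|C_1|$ is tight on the scale of its typical value. The van den Berg--Kesten inequality bounds the variance of the number of vertices in large clusters by $\E\sum_{i\geq 1}|C_i|^2$; see \cite{BCHSS}. That sum includes the giant cluster, so the bound gives no concentration when one is present.

The purpose of this work is to show that the other clusters control the fluctuations of the largest one on \emph{every} graph and for \emph{all} edge probabilities, with an absolute constant. We assume no symmetry, expansion or degree bound, and the parameter may be critical. The same holds for every quantity obtained by summing over the clusters.

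We first fix notation, and then state our results in Section \ref{sec:main}.

\subsection{Bond percolation on finite graphs}

Let $G=(V,E)$ be a finite graph, where loops and multiple edges are allowed. Each edge $e$ is open ($\omega_e=1$) with probability $p_e\in[0,1]$ and closed ($\omega_e=0$) otherwise, independently. We identify $\omega$ with the set of open edges. A \emph{cluster} is a connected component of $(V,\omega)$, viewed as a subgraph, and $\sum_C$ denotes the sum over all clusters. The vertex sets of the clusters form a partition $\Pi$ of $V$. An edge \emph{touches} $C$ if it has an endpoint in $C$. For a function $F$ of $\omega$, we set
\[
D_eF(\omega)=F(\omega\cup\{e\})-F(\omega\setminus\{e\}).
\]

We measure sizes with arbitrary weights $w:V\to[0,\infty)$, and write $w(C)=\sum_{x\in C}w(x)$. The choice $w\equiv1$ gives the number of vertices $|C|$, while on a split tree $w$ may count balls. The clusters are ranked so that $w(C_1)\ge w(C_2)\ge\cdots$, with $w(C_i)=0$ if there are fewer than $i$ clusters. Throughout, $K$ denotes a finite \emph{absolute} constant, whose value may change from line to line.

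\begin{remark}\label{rem:ES}
The Efron--Stein inequality states that $\Var(F)\le\E\sum_{e\notin\omega}p_e(D_eF)^2$. For $F=w(C_1)$, it charges a pair of clusters once for every edge between them. On a tree this costs nothing: the clusters themselves form a tree, and rooting it at $C_1$ gives $\Var(w(C_1))\le\E\sum_{i\ge2}w(C_i)^2$. On other graphs, two large clusters may be joined by very many closed edges. This multiplicity is the main difficulty.
\end{remark}

\subsection{Main results}\label{sec:main}

We begin with the largest cluster.

\begin{theorem}\label{thm:giant}
There is an absolute constant $K$ such that, for every finite graph, all edge probabilities and all weights,
\[
\Var\big(w(C_1)\big)\le K\,\E\Big[\sum_{i\ge2}w(C_i)^2\Big].
\]
\end{theorem}

This is a special case of an Efron--Stein inequality in which each cluster is charged only once. Let $F$ be a real function on the partitions of $V$. We say that a nonnegative function $\rho(C)=\rho(C,\Pi)$ of a partition and one of its blocks \emph{controls} $F$ if merging any two blocks $C,C'$ of any partition $\Pi$ changes $F$ by at most $\min(\rho(C,\Pi),\rho(C',\Pi))$ in absolute value.

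\begin{theorem}\label{thm:lip}
Suppose that $\rho$ controls $F$. The following hold for every finite graph and all edge probabilities.
\begin{itemize}
\item[(i)] $\displaystyle\Var(F(\Pi))\le K\,\E\Big[\sum_C\rho(C)^2\Big]$.
\item[(ii)] Let $k,W>0$. If $\max_C\rho(C)\le k$ and $\sum_C\rho(C)\le W$ for every partition, then
\[
\PP\big(F(\Pi)-\E F(\Pi)\ge y\big)\le\exp\Big(-\frac{y^2}{KkW}\Big),\qquad y>0.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:tail}
Suppose that $w(V)>0$. For all $k,y>0$,
\[
\PP\Big(w(C_1)\ge k+\E\sum_C(w(C)-k)_++y\Big)\le\exp\Big(-\frac{y^2}{Kk\,w(V)}\Big).
\]
\end{corollary}

Our second central result requires no regularity or monotonicity at all.

\begin{theorem}\label{thm:add}
There is an absolute constant $K$ such that, for every finite graph, all edge probabilities and every real function $f$ on the connected subgraphs,
\[
\Var\Big(\sum_Cf(C)\Big)\le K\,\E\Big[\sum_Cf(C)^2\Big].
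\]
\end{theorem}

If the clusters formed a Poisson process, there would be equality with $K=1$. Taking $f(C)=w(C)\one_{\{o\notin C\}}$ gives the rooted form of Theorem \ref{thm:giant}: the cluster $C(o)$ of any vertex $o$ satisfies
\[
\Var\big(w(C(o))\big)\le K\,\E\Big[\sum_{C\not\ni o}w(C)^2\Big].
\]

\begin{remark}
These results are specific to bond percolation. For site percolation with parameter $1/2$ on a star with $n$ leaves, $\Var(|C_1|)$ has order $n^2$, while $\sum_{i\ge2}|C_i|^2\le n$. In this respect our results are related to those of Gladkov and Zimin \cite{GZ}, who showed that a bond network cannot imitate a single switch that joins three or more terminals at once.
\end{remark}

\begin{remark}
The complete graph shows that the order of the bound in Theorem \ref{thm:giant} is attained. The inequality cannot be reversed in general, as a graph without edges shows. Our proof gives a very large value of $K$, and we do not know the optimal one.
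\end{remark}

We give two applications. Theorem \ref{thm:clt} is a central limit theorem for $\sum_Cf(C)$ on $\Z^d$. It holds at every parameter, including the critical one, as soon as the summands have a finite second moment. Earlier central limit theorems for cluster functionals are due to Cox and Grimmett \cite{CG}, who use positive association, and to Zhang \cite{Zha} and Penrose \cite{Pen}, who control the effect of resampling one edge or site. Theorem \ref{thm:split} returns to the setting of \cite{BCH}. It shows that Corollary \ref{cor:tail} gives the exact exponent for upper deviations of the giant cluster.

The arguments of \cite{Sch,Be2,BCH} use the recursive structure of the tree, so a different method is needed here. Ours has two parts. The first bounds the number of contacts between distinct clusters. The martingale of Aizenman, Kesten and Newman \cite{AKN}, which also underlies Hutchcroft's two-ghost inequality \cite{Hut20}, gives a square-root bound; see also \cite{ABS}. This bound is borderline for our purposes, and we need a small power more. In the plane, gains of this kind are known from estimates on the four-arm exponent; see \cite{vdBN} and the references there. On a general graph we obtain the gain by thinning the configuration at many scales and then iterating over minors. This uses the exploration bound of O'Donnell and Servedio \cite{OS}, in a form close to those of \cite{DM,Hut22}. It also uses the standard device of revealing variables in random order, as in \cite{EWW}.

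In the second part we reveal the edges one at a time, always choosing the edge with the \emph{least} conditional influence. A martingale increment of a given size can then occur only when all the remaining edges are at least that influential. The contact bound shows that few edges remain at such a time, and the extra power makes the contributions of the different sizes summable.

The paper is organized as follows. Section \ref{sec:lip} contains the proofs of Theorems \ref{thm:giant} and \ref{thm:lip}, and Section \ref{sec:add} the proof of Theorem \ref{thm:add}. Sections \ref{sec:Zd} and \ref{sec:split} treat $\Z^d$ and split trees. The contact bound is stated as Theorem \ref{thm:touch}. It is proved in Appendix \ref{app:touch}, using the estimates on pivotal edges developed in Appendix \ref{app:piv}.

\section{Proof of Theorem \ref{thm:giant} and Theorem \ref{thm:lip}}\label{sec:lip}

We first reduce to a single edge probability. We then state the contact bound and introduce the martingale, both of which are used again in Section \ref{sec:add}.

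\begin{lemma}\label{lem:half}
It is enough to prove Theorems \ref{thm:lip} and \ref{thm:add} when $p_e=1/2$ for every $e$, with Theorem \ref{thm:lip} (ii) in the form
\begin{equation}\label{eq:mgf}
\E\exp\big(z(F-\E F)\big)\le\exp(KkWz^2),\qquad z\in\mathbb{R}.
\end{equation}
\end{lemma}

\begin{proof}
By Markov's inequality, (\ref{eq:mgf}) implies Theorem \ref{thm:lip} (ii). Both sides of (\ref{eq:mgf}) and of the two variance inequalities are continuous in $(p_e)$. We may therefore assume that each $p_e$ is a dyadic rational in $[0,1)$.

Suppose that a network joins its two ends with probability $q$. Adding an edge of probability $1/2$ in series changes $q$ to $q/2$, and adding it in parallel changes $q$ to $(1+q)/2$. Starting from $q=0$, we can thus replace each edge $e$ by a network of edges of probability $1/2$, with new inner vertices, that joins the ends of $e$ with probability $p_e$. Declare $e$ open when this happens.

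The clusters of the new graph that meet $V$ correspond bijectively to the clusters of $G$, and each of them determines its counterpart as a subgraph. We transfer $f$ and $\rho$ through this bijection and set them to zero on the other clusters. We evaluate $F$ on the restriction of the partition to $V$. The hypotheses and both sides of each inequality are unchanged.
\end{proof}

For the rest of this section and in Section \ref{sec:add}, we take $p_e=1/2$ and write $m=|E|$. Let $\deg(x)$ be the number of edges incident to $x$, and put $\deg(C)=\sum_{x\in C}\deg(x)$. For a cluster $C$, define
\[
J(C)=\#\{\text{edges joining $C$ to another cluster $C'$ with }\deg(C')\ge\deg(C)\}.
\]
Every edge between two distinct clusters is counted by at least one of them.

\begin{theorem}\label{thm:touch}
There is an absolute constant $r>2$ such that, for percolation with parameter $1/2$ on any graph with $m$ edges,
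\[
\E\Big[\sum_CJ(C)^r\Big]\le Km.
\]
\end{theorem}

The proof is given in Appendix \ref{app:touch}. The strict inequality $r>2$ is essential below.

Let $F$ be any real function of $\omega$. We reveal the edges one at a time. Let $\mathcal{F}_i$ be the $\sigma$-field generated by the first $i$ steps, and put $a_e(i)=\E[D_eF\mid\mathcal{F}_i]$. At time $i<m$ we select an unrevealed edge $e$ that minimizes $|a_e(i)|$, breaking ties by a fixed order, and we reveal it at step $i+1$. For this edge we set
\[
\sigma_e=i,\qquad a_e=a_e(\sigma_e),\qquad\xi_e=\omega_e-\tfrac12 .
\]
The history up to time $\sigma_e$, and in particular $a_e$, does not change when $\omega_e$ is flipped. The martingale $\E[F\mid\mathcal{F}_i]$ has increment $a_e\xi_e$ when $e$ is revealed. Hence
\begin{equation}\label{eq:mart}
F-\E F=\sum_ea_e\xi_e\qquad\text{and}\qquad\Var(F)=\frac14\,\E\sum_ea_e^2.
\end{equation}

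For $j\in\Z$, let $\tau_j$ be the first time $i\in\{0,\dots,m\}$ at which every unrevealed edge satisfies $|a_e(i)|>2^j$. Let $R_j$ be the set of edges unrevealed at that time. It is empty for all large $j$.

\begin{lemma}\label{lem:R}
The following statements hold.
\begin{itemize}
\item[(i)] If $|a_e|>2^j$, then $e\in R_j$. Consequently, $\sum_ea_e^2\le4\sum_j4^j|R_j|$.
\item[(ii)] $\sum_j4^j\,\E|R_j|\le K\Var(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|a_e|>2^j$, the selection rule gives $\tau_j\le\sigma_e$, so $e\in R_j$. Applying this with $2^j<|a_e|\le2^{j+1}$ proves (i).

Let $a_e^*=\max_{i\le\sigma_e}|a_e(i)|$. If $e\in R_j$, then $a_e^*>2^j$. Thus $\sum_j4^j|R_j|\le\frac43\sum_e(a_e^*)^2$. Since $a_e(i)$ is a martingale and $\sigma_e$ is a stopping time, Doob's inequality gives $\E[(a_e^*)^2]\le4\E[a_e^2]$. Point (ii) now follows from (\ref{eq:mart}).
\end{proof}

At time $\tau_j$, contract the revealed open edges and delete the revealed closed ones. The resulting minor has edge set $R_j$. Given $\mathcal{F}_{\tau_j}$, it carries a percolation with parameter $1/2$, whose clusters correspond bijectively to those of $\omega$. Write $J_j(C)$ for $J(C)$ computed in this minor. Theorem \ref{thm:touch} gives
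\begin{equation}\label{eq:minor}
\E\Big[\sum_CJ_j(C)^r\,\Big|\,\mathcal{F}_{\tau_j}\Big]\le K|R_j|.
\end{equation}
Let $r'=r/(r-1)\in(1,2)$.

\begin{lemma}\label{lem:count}
Suppose that $\rho$ controls $F=F(\Pi)$. For every $j\in\Z$,
\[
|R_j|\le K2^{-jr'}\,\E\Big[\sum_C\rho(C)^{r'}\one_{\{\rho(C)>2^{j-1}\}}\,\Big|\,\mathcal{F}_{\tau_j}\Big].
\]
\end{lemma}

\begin{proof}
Write $\E_j$ for the conditional expectation given $\mathcal{F}_{\tau_j}$. Each $e\in R_j$ satisfies $\E_j|D_eF|>2^j$. Since $D_eF$ does not depend on $\omega_e$,
\[
2^{j-1}\le\E_j\big[|D_eF|\one_{\{|D_eF|>2^{j-1}\}}\big]=2\,\E_j\big[|D_eF|\one_{\{|D_eF|>2^{j-1},\ \omega_e=0\}}\big].
\]
A closed edge $e\in R_j$ with $D_eF\ne0$ joins two distinct clusters. It is counted in $J_j(C)$ for one of them, and $|D_eF|\le\rho(C)$ for that cluster. We sum over $e\in R_j$ and apply H\"older's inequality and (\ref{eq:minor}) to get
\begin{align*}
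2^{j-2}|R_j|&\le\E_j\Big[\sum_C\rho(C)\one_{\{\rho(C)>2^{j-1}\}}J_j(C)\Big]\\
&\le\Big(\E_j\Big[\sum_C\rho(C)^{r'}\one_{\{\rho(C)>2^{j-1}\}}\Big]\Big)^{1/r'}\big(K|R_j|\big)^{1/r}.
\end{align*}
The claim follows by rearranging.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Since $r'<2$, we have
\begin{equation}\label{eq:geom}
\sum_{j:\,2^{j-1}<x}2^{j(2-r')}\le Kx^{2-r'},\qquad x\geq 0.
\end{equation}
By (\ref{eq:mart}), Lemma \ref{lem:R} (i), Lemma \ref{lem:count} and (\ref{eq:geom}),
\[
\Var(F)\le\sum_j4^j\,\E|R_j|\le K\,\E\Big[\sum_C\rho(C)^{r'}\sum_{j:\,2^{j-1}<\rho(C)}2^{j(2-r')}\Big]\le K\,\E\Big[\sum_C\rho(C)^2\Big].
\]
This proves (i).

Under the assumptions of (ii), Lemma \ref{lem:count} gives $|R_j|\le K2^{-jr'}k^{r'-1}W\one_{\{2^{j-1}<k\}}$. By Lemma \ref{lem:R} (i) and (\ref{eq:geom}), we then have $\sum_ea_e^2\le KkW$ in every configuration. The bound $\cosh x\le e^{x^2/2}$, applied at each step, shows that
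\[
\E\exp\Big(z\sum_ea_e\xi_e-\frac{z^2}{8}\sum_ea_e^2\Big)\le1 .
\]
This yields (\ref{eq:mgf}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:giant}]
Merging $C$ and $C'$ increases the largest weight by at most $\min(w(C),w(C'))$, and this minimum is at most $w(C_2)$. Hence $\rho(C)=\min(w(C),w(C_2))$ controls $w(C_1)$. Since $\sum_C\rho(C)^2\le2\sum_{i\ge2}w(C_i)^2$, Theorem \ref{thm:lip} (i) gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Let $F=\sum_C(w(C)-k)_+$, so that $w(C_1)\le k+F$. Merging blocks of weights $u$ and $v$ increases $F$ by
\[
\min(u,k)+\min(v,k)-\min(u+v,k)\in[0,\min(u,v,k)].
\]
We may therefore apply Theorem \ref{thm:lip} (ii) with $\rho(C)=\min(w(C),k)$ and $W=w(V)$.
\end{proof}

\section{Proof of Theorem \ref{thm:add}}\label{sec:add}

For a general $f$, attaching a single vertex to a large cluster may change $\sum_Cf(C)$ by an arbitrary amount, so Theorem \ref{thm:lip} does not suffice. We argue by duality instead. Apply the construction of Section \ref{sec:lip} to $F=\sum_Cf(C)$. For distinct clusters $C$ and $C'$, let $E(C,C')$ be the set of edges between them, and put
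\[
h(C)=\sum_{e\text{ touches }C}a_e\xi_e,\qquad h(C,C')=\sum_{e\in E(C,C')}a_e\xi_e .
\]
Thus $h(C)$ is the fluctuation variable of \cite{AKN}, with random coefficients. Sums over $\{C,C'\}$ run over unordered pairs of distinct clusters.

\begin{lemma}\label{lem:id}
We have
\[
\Var(F)=\E\sum_Cf(C)h(C)\qquad\text{and}\qquad\E\sum_Ch(C)^2=\Var(F)+\E\sum_{\{C,C'\}}h(C,C')^2 .
\]
\end{lemma}

\begin{proof}
By (\ref{eq:mart}),
\[
\Var(F)=\sum_Af(A)\sum_e\E\big[\one_{\{A\text{ is a cluster}\}}a_e\xi_e\big],
\]
where $A$ runs over the connected subgraphs of $G$. If $e$ does not touch $A$, then neither the indicator nor $a_e$ depends on $\omega_e$, and the term vanishes. This gives the first identity.

Let $n(e,e')$ be the indicator that some cluster is touched by both $e$ and $e'$. The number of clusters touched by both edges equals
\[
n(e,e')+\one_{\{e\text{ and }e'\text{ join the same two distinct clusters}\}},
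\]
also when $e=e'$. Expanding the squares, we find that
\[
\sum_Ch(C)^2=\sum_{e,e'}a_e\xi_e\,a_{e'}\xi_{e'}\,n(e,e')+\sum_{\{C,C'\}}h(C,C')^2 .
\]
The terms with $e=e'$ have total expectation $\Var(F)$.

Now let $e\ne e'$. We have $n(e,e')=1$ exactly when an open path, possibly of length zero, joins an endpoint of $e$ to an endpoint of $e'$. A shortest such path uses neither edge. So $n(e,e')$ depends on neither $\omega_e$ nor $\omega_{e'}$. It follows that $\one_{\{\sigma_e<\sigma_{e'}\}}a_e\xi_ea_{e'}n(e,e')$ does not depend on $\omega_{e'}$, and its product with $\xi_{e'}$ has mean zero. The same holds with $e$ and $e'$ exchanged, which proves the second identity.
\end{proof}

\begin{lemma}\label{lem:pairs}
We have $\displaystyle\E\sum_{\{C,C'\}}h(C,C')^2\le K\Var(F)$.
\end{lemma}

\begin{proof}
Fix a pair $\{C,C'\}$. Let $x_j=|E(C,C')\cap R_j|$ and $B=\sum_j4^jx_j^r$. By Lemma \ref{lem:R} (i), we have $|h(C,C')|\le\sum_j2^jx_j$. Now $x_j\le(B4^{-j})^{1/r}$, and since $x_j$ is an integer it vanishes unless $4^j\le B$. As $r>2$,
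\[
|h(C,C')|\le B^{1/r}\sum_{j:\,4^j\le B}2^{j(1-2/r)}\le KB^{1/2}.
\]
For each $j$, assign every pair to a member whose degree in the minor at time $\tau_j$ is not larger than that of the other member. This shows that $\sum_{\{C,C'\}}|E(C,C')\cap R_j|^r\le\sum_CJ_j(C)^r$. By (\ref{eq:minor}) and Lemma \ref{lem:R} (ii), we conclude that
\[
\E\sum_{\{C,C'\}}h(C,C')^2\le K\sum_j4^j\,\E\sum_CJ_j(C)^r\le K\sum_j4^j\,\E|R_j|\le K\Var(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
Lemmas \ref{lem:id} and \ref{lem:pairs} and the Cauchy--Schwarz inequality give
\[
\Var(F)^2\le\E\Big[\sum_Cf(C)^2\Big]\,\E\Big[\sum_Ch(C)^2\Big]\le K\,\E\Big[\sum_Cf(C)^2\Big]\Var(F).\qedhere
\]
\end{proof}

\section{Percolation on \texorpdfstring{$\Z^d$}{Zd}}\label{sec:Zd}

The constant in Theorem \ref{thm:add} does not depend on the graph, so the inequality passes to infinite locally finite graphs. If $f$ is supported on finitely many finite subgraphs, we apply the theorem to a finite graph that contains them and all the edges touching them. Other functions can then be treated by convergence in $L^2$.

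For example, let $\Lambda$ be a finite set of vertices, take $f(C)=|C\cap\Lambda|\one_{\{|C|\le k\}}$, and let $k\to\infty$. Bounded convergence gives the following bound, in which $C(x)$ is the cluster of $x$.

\begin{corollary}
On every locally finite graph and for all edge probabilities,
\[
\Var\big(\#\{x\in\Lambda:|C(x)|=\infty\}\big)\le K\sum_{x,y\in\Lambda}\PP\big(y\in C(x),\ |C(x)|<\infty\big).
\]
\end{corollary}

For homogeneous percolation on $\Z^d$, the variance per vertex of the volume of the infinite cluster is therefore at most $K\,\E[|C(0)|;|C(0)|<\infty]$. This holds however close the parameter is to the critical one.

Now fix $d\ge1$ and a parameter $p\in[0,1]$. Let $f$ be a translation-invariant real function on the finite connected subgraphs of $\Z^d$, and let $\Lambda_n=\{1,\dots,n\}^d$. We write $X_n$ for the sum of $f(C)$ over the finite clusters whose lexicographically smallest vertex lies in $\Lambda_n$.

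\begin{theorem}\label{thm:clt}
Suppose that
\begin{equation}\label{eq:L2}
v:=\E\Big[\frac{f(C(0))^2}{|C(0)|};\ |C(0)|<\infty\Big]<\infty .
\end{equation}
Then $n^{-d}\Var(X_n)$ converges to some $\sigma^2\in[0,Kv]$ and, as $n\to\infty$,
\[
n^{-d/2}(X_n-\E X_n)\xrightarrow{d}\mathcal{N}(0,\sigma^2).
\]
If $f\ge0$ and (\ref{eq:L2}) fails, then $\E[X_n^2]=\infty$ for every $n$.
\end{theorem}

\begin{proof}
Let $Y_x=f(C(x))$ if $C(x)$ is finite with smallest vertex $x$, and let $Y_x=0$ otherwise. Then $X_n=\sum_{x\in\Lambda_n}Y_x$. A finite subgraph $A$ has $|A|$ translates that contain the origin, and the origin is the smallest vertex of exactly one of them. Hence $\E[Y_0^2]=v$, which gives the last assertion.

Assume (\ref{eq:L2}). Let $X_n^{(k)}$ be the sum of $Y_x\one_{\{|C(x)|\le k\}}$ over $x\in\Lambda_n$. These summands form a bounded stationary field with a finite range of dependence. For such a field, $n^{-d}\Var(X_n^{(k)})$ converges to some $\sigma_k^2$, and $n^{-d/2}(X_n^{(k)}-\E X_n^{(k)})$ converges in law to $\mathcal{N}(0,\sigma_k^2)$; see, e.g., \cite{Bol}. Applying Theorem \ref{thm:add} to $X_n^{(l)}-X_n^{(k)}$ and letting $l\to\infty$, we obtain
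\[
\sup_n n^{-d}\Var\big(X_n-X_n^{(k)}\big)\le K\,\E\big[Y_0^2;\ k<|C(0)|<\infty\big].
\]
The right-hand side tends to zero as $k\to\infty$. Thus $(\sigma_k)$ is a Cauchy sequence, and both convergences pass to $X_n$ with $\sigma=\lim_k\sigma_k$. The case $k=0$ gives $\sigma^2\le Kv$.
\end{proof}

\begin{remark}
For $f(C)=|C|^\alpha$, condition (\ref{eq:L2}) holds for all $d$ and $p$ when $\alpha\le1/2$. At the critical parameter in dimension $d\ge11$, the probability that $|C(0)|\ge k$ has order $k^{-1/2}$ \cite{BA,FH}. In that case the theorem applies for every $\alpha<3/4$, and the second moment is infinite for every $\alpha\ge3/4$.
\end{remark}

\section{Percolation on split trees}\label{sec:split}

We recall Devroye's model \cite{Dev}. Fix integers $b\ge2$, $s\ge1$, $0\le s_0\le s$ and $s_1\geq 0$ with $bs_1\le s+1-s_0$. Fix also a random probability vector $(V_1,\dots,V_b)$ whose components are identically distributed and lie in $(0,1)$, and put $\mu=b\,\E[-V_1\ln V_1]$.

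The split tree $T_n^{\rm sp}$ stores $n$ balls. If $n\le s$, it is a single vertex. Otherwise the root keeps $s_0$ balls and gives $s_1$ balls to each of its $b$ children. It distributes the remaining balls among them multinomially, according to an independent copy of $(V_1,\dots,V_b)$. The construction is repeated independently at each child that receives a ball.

We use two facts from \cite[Appendix A]{BCH}. The height $H_n$ of $T_n^{\rm sp}$ and the depth $D_n$ of a uniformly chosen ball satisfy
\begin{equation}\label{eq:split}
\E[H_n]=O(\ln n)\qquad\text{and}\qquad D_n/\ln n\to1/\mu\quad\text{in probability}.
\end{equation}
Perform percolation with parameter $p_n=1-c/\ln n$, where $c>0$, and let $w$ count balls. The number $\hat G_n$ of balls in the root cluster satisfies $\hat G_n/n\to e^{-c/\mu}$ in probability \cite{BCH}. We determine how unlikely a larger proportion is.

\begin{theorem}\label{thm:split}
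For every $x\in(e^{-c/\mu},1)$, as $n\to\infty$,
\[
\frac{\ln\big(-\ln\PP(\hat G_n\ge xn\mid T_n^{\rm sp})\big)}{\ln n}\longrightarrow1+\frac{\mu}{c}\ln x\qquad\text{in probability}.
\]
The same holds with $w(C_1)$ in place of $\hat G_n$.
\end{theorem}

Fix $a\in(0,1)$ and put $k=n^{1-a}$. Let $\mathcal{T}$ be the set of vertices whose subtree holds more than $k$ balls. Each generation contains at most $n^a$ of them, so $|\mathcal{T}|\le(H_n+1)n^a$. Removing $\mathcal{T}$ leaves at most $b|\mathcal{T}|$ subtrees, which we call \emph{fringe subtrees}. Let $Y$ be the number of balls in fringe subtrees that are connected to the root of their fringe subtree. We write $o_{\rm p}(n)$ for a term whose ratio to $n$ tends to zero in probability.

\begin{lemma}\label{lem:fringe}
We have $\E[Y\mid T_n^{\rm sp}]=ne^{-c(1-a)/\mu}+o_{\rm p}(n)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1-a)$. The set $\mathcal{T}$ and the fringe subtrees with fewer than $kn^{-\varepsilon}$ balls together hold at most $(s+bkn^{-\varepsilon})|\mathcal{T}|=o_{\rm p}(n)$ balls. Given $\mathcal{T}$ and the cardinalities of the fringe subtrees, the other fringe subtrees are split trees with cardinalities in $[n^{1-a-\varepsilon},n^{1-a}]$. By (\ref{eq:split}) and Markov's inequality, all but $o_{\rm p}(n)$ of their balls have a depth $D$ within their subtree such that
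\[
|\mu D/\ln n-(1-a)|\le2\varepsilon .
\]
Given the tree, such a ball is counted in $Y$ with probability $p_n^D=\exp(-(c+o(1))D/\ln n)$. The claim follows by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
The function $a\mapsto e^{-c(1-a)/\mu}$ is increasing and equals $x$ at $a^*=1+(\mu/c)\ln x\in(0,1)$. Since $\hat G_n\le w(C_1)$, it is enough to bound the probability from above for $w(C_1)$ and from below for $\hat G_n$.

Let $0<a<a^*$. A cluster with more than $k$ balls is not contained in a fringe subtree. Each of its balls therefore lies in $\mathcal{T}$ or is counted in $Y$, and so $\sum_C(w(C)-k)_+\le Y+s|\mathcal{T}|$. By Lemma \ref{lem:fringe}, there is $\eta>0$ such that, with probability tending to one,
\[
k+\E\Big[\sum_C(w(C)-k)_+\,\Big|\,T_n^{\rm sp}\Big]\le(x-\eta)n .
\]
On this event, Corollary \ref{cor:tail} gives $\PP(w(C_1)\ge xn\mid T_n^{\rm sp})\le\exp(-\eta^2n^a/K)$.

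Now let $a^*<a<1$. At most $b|\mathcal{T}|$ edges touch $\mathcal{T}$. Given the tree, they are independent of $Y$, and $\hat G_n\ge Y$ when they are all open. Since $Y\le n$,
\[
\PP(\hat G_n\ge xn\mid T_n^{\rm sp})\ge p_n^{b|\mathcal{T}|}\big(n^{-1}\E[Y\mid T_n^{\rm sp}]-x\big).
\]
By Lemma \ref{lem:fringe} and (\ref{eq:split}), this is at least $\exp(-n^a\ln n)$ with probability tending to one. We finish by letting $a\to a^*$ in both bounds.
\end{proof}

\begin{appendices}

\section{Pivotal edges in finite graphs}\label{app:piv}

In this section $G$ has $m$ edges, all with the same probability $p\in[1/8,1/2]$. Let $T\subseteq V$ be a set of \emph{terminals}. An edge $e$ is \emph{$T$-pivotal} if, in $\omega\setminus\{e\}$, its endpoints lie in two distinct clusters that both meet $T$. This event does not depend on $\omega_e$, and we denote it by $P_e$. Let
\[
I_p(T)=\sum_e\PP(P_e).
\]
If $\kappa_T$ is the number of clusters that meet $T$, then $D_e\kappa_T=-\one_{P_e}$. Our goal is the following bound.

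\begin{proposition}\label{prop:power}
There is an absolute constant $\gamma\in(0,1/2)$ such that $I_{1/2}(T)\le K|T|^{1-\gamma}m^\gamma$ for every $G$ and $T$.
\end{proposition}

We use two classical facts about increasing events; see \cite[Chapter 2]{Gri}. Russo's formula states that $p\frac{d}{dp}\PP(A)$ is the expected number of open edges whose removal destroys $A$, this number being zero outside $A$. The van den Berg--Kesten inequality \cite{BK} states that $\PP(A\circ B)\le\PP(A)\PP(B)$, where $A\circ B$ is the event that $A$ and $B$ are witnessed by disjoint sets of open edges.

\begin{lemma}\label{lem:BK}
We have $\Var(\kappa_T)\le12|T|$ and $I_p(T)\le K\sqrt{m|T|}$.
\end{lemma}

\begin{proof}
For $x\in T$, let $A_x$ be the event that $x$ is connected to another terminal. Let $\iota_T=\sum_{x\in T}(1-\one_{A_x})$ be the number of clusters with exactly one terminal. Call a pair of distinct terminals $x,y$ \emph{bad} if $A_x\cap A_y$ occurs and $A_x\circ A_y$ does not. By the van den Berg--Kesten inequality, the covariance of $\one_{A_x}$ and $\one_{A_y}$ is at most the probability that the pair is bad.

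We claim that each $x$ belongs to at most two bad pairs. A bad pair lies in one cluster $C$, so the claim is clear if $C$ has at most three terminals. Suppose that it has at least four. If $x,y$ is bad, there are no two edge-disjoint open paths, one from $x$ and one from $y$, to $T\setminus\{x,y\}$. By Menger's theorem, $C$ then has a bridge with a side $B$ such that $B\cap T=\{x,y\}$. A second bad pair $x,y'$ would give a side $B'$ of another bridge, and all four sets
\[
B\cap B',\qquad B\setminus B',\qquad B'\setminus B,\qquad C\setminus(B\cup B')
\]
would be nonempty. This is impossible, because removing two bridges leaves only three components. The claim follows, and hence $\Var(\iota_T)\le3|T|$.

Let $T_\theta$ contain each terminal independently with probability $\theta$. Since $\int_0^1l(1-\theta)^{l-1}d\theta=1$ for $l\ge1$,
\[
\kappa_T=\int_0^1\E[\iota_{T_\theta}\mid\omega]\,\frac{d\theta}{\theta}.
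\]
The inequalities of Minkowski and Jensen give $\Var(\kappa_T)^{1/2}\le\int_0^1\sqrt{3\theta|T|}\,\theta^{-1}d\theta=\sqrt{12|T|}$.

Finally, Bessel's inequality for the orthogonal variables $\omega_e-p$ gives $p(1-p)\sum_e\PP(P_e)^2\le\Var(\kappa_T)$. The bound on $I_p(T)$ follows from the Cauchy--Schwarz inequality.
\end{proof}

To improve on the square root, we add random terminals. For $\lambda\ge1$, let $\Gamma_\lambda$ contain each vertex $x$ with probability $1-e^{-\deg(x)/\lambda}$, independently of the other vertices and of everything else. Then $\E|\Gamma_\lambda|\le2m/\lambda$. More generally, call a random set $S\subseteq V$ \emph{$\lambda$-dense} if it is independent of $\omega$ and contains the vertices independently, with at least these probabilities. The set $T\cup\Gamma_\lambda$ is $\lambda$-dense. The property is preserved when vertices or edges are deleted from $G$.

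\begin{lemma}\label{lem:fragile}
Let $S$ be $\lambda$-dense and let $A$ be the event that a given vertex $u$ is connected to $S$. On $A$, let $N$ be the number of open edges whose removal destroys $A$. Then
\[
\E\Big[\binom{N}{q};A\Big]\le\lambda^{q/2}\,\PP(A),\qquad q=1,2,\dots
\]
\end{lemma}

\begin{proof}
Explore the cluster of $u$ edge by edge. Each time a vertex is discovered, starting with $u$, check whether it lies in $S$, and stop if it does. This exploration determines $A$. Whether $x$ is discovered is independent of whether $x\in S$. Moreover, $\deg(x)\PP(x\notin S)\le\lambda\PP(x\in S)$, because $ze^{-z}\le1-e^{-z}$. So the number $\tau$ of examined edges satisfies
\[
\E\tau\le\sum_x\deg(x)\,\PP(x\text{ is discovered},\,x\notin S)\le\lambda\sum_x\PP(x\text{ is discovered},\,x\in S)=\lambda\PP(A).
\]
Let $Z$ be the sum of $\omega_e-p$ over the examined edges, so that $\E[Z^2]=p(1-p)\E\tau$. Given the exploration, the unexamined edges keep their original law. Russo's formula therefore gives
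\[
\E[N;A]=\frac{1}{1-p}\,\E\Big[\one_A\sum_e(\omega_e-p)\Big]=\frac{\E[\one_AZ]}{1-p}\le\sqrt{\frac{p\lambda}{1-p}}\;\PP(A)\le\sqrt\lambda\,\PP(A).
\]
This is the case $q=1$.

We continue by induction on $q$, for all graphs at once. The edges counted by $N$ are bridges, and every open path from $u$ to $S$ crosses them in the same order. For an edge $g$, condition on $\omega_g$, on the cluster $B$ of $u$ in $\omega\setminus\{g\}$, and on $S\cap B$. For $g$ to be counted, it must be open, $B$ must avoid $S$, and exactly one endpoint $y$ of $g$ must lie outside $B$. In that case $g$ is counted exactly when $y$ is connected to $S$ in $G-B$. The counted edges after $g$ are then those whose removal destroys this last connection; let $N'_g$ be their number.

The conditioning does not affect the edges or the set $S$ in $G-B$. Classifying $q$-subsets by their first edge and using the induction hypothesis in $G-B$, we get
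\[
\E\Big[\binom Nq;A\Big]=\sum_g\E\Big[\binom{N'_g}{q-1};\ g\text{ is counted}\Big]\le\lambda^{(q-1)/2}\,\E[N;A]\le\lambda^{q/2}\,\PP(A).\qedhere
\]
\end{proof}

Next we thin the configuration. Give the edges independent labels $U_e$, uniform on $[0,1]$, and let $\omega^t=\{e\in\omega:U_e>t\}$. This is a percolation with parameter $p(1-t)$. Let $S_\lambda=T\cup\Gamma_\lambda$ and $t_\lambda=1/(2\sqrt\lambda)$. If $e$ is $S_\lambda$-pivotal in $\omega^t$, let $N_e^\lambda(t)$ be the number of edges of $\omega^t\setminus\{e\}$ whose removal destroys this property. Otherwise let $N_e^\lambda(t)=0$. Define
\[
Y_e^\lambda(t)=\big(\sqrt\lambda+N_e^\lambda(t)\big)\one_{\{e\text{ is $S_\lambda$-pivotal in }\omega^t\}}.
\]
This variable depends only on $\Gamma_\lambda$ and $\omega^t\setminus\{e\}$. The event $P_e$ still refers to $T$ and to the full configuration $\omega$.

\begin{lemma}\label{lem:thin}
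Let $p\in[1/4,1/2]$ and $\lambda\ge1$. Then
\begin{itemize}
\item[(i)] $\displaystyle I_p(T)\le2\sum_e\int_0^{t_\lambda}\E\big[\one_{P_e}Y_e^\lambda(t)\big]\,dt$.
\item[(ii)] $\displaystyle\sum_e\E\big[Y_e^\lambda(t)^q\big]\le K\lambda^{q/2}\,\E\big[I_{p(1-t)}(S_\lambda)\big]$ for $q\in\{2,3\}$ and $0\leq t\le t_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\Gamma_\lambda$ and a configuration $\omega\in P_e$. Let $\varphi(t)$ be the conditional probability that $e$ is $S_\lambda$-pivotal in $\omega^t$. Then $\varphi(0)=1$, since $T\subseteq S_\lambda$. The endpoints of $e$ are separated in every subset of $\omega\setminus\{e\}$. So $\varphi(t)$ is the probability of an increasing event for percolation with parameter $1-t$ on $\omega\setminus\{e\}$. By Russo's formula,
\[
-(1-t)\varphi'(t)=\E[N_e^\lambda(t)\mid\omega,\Gamma_\lambda].
\]
We average the identity $1=\varphi(t)-\int_0^t\varphi'$ over $t\in[0,t_\lambda]$. As $t_\lambda\le1/2$, this gives
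\[
1\le\int_0^{t_\lambda}\big(2\sqrt\lambda\,\varphi(t)-\varphi'(t)\big)\,dt\le2\int_0^{t_\lambda}\E[Y_e^\lambda(t)\mid\omega,\Gamma_\lambda]\,dt .
\]
Taking expectations on $P_e$ and summing over $e$ proves (i).

For (ii), let $e$ have endpoints $u$ and $v$, and work in $\omega^t\setminus\{e\}$. When $e$ is $S_\lambda$-pivotal, $N_e^\lambda(t)=N(u)+N(v)$, where $N(u)$ counts the open edges whose removal disconnects $u$ from $S_\lambda$, and similarly for $N(v)$. Condition on the cluster $B$ of $v$ and on $S_\lambda\cap B$. If $u\notin B$ and $S_\lambda\cap B\ne\emptyset$, then $e$ is $S_\lambda$-pivotal exactly when $u$ is connected to $S_\lambda$ in $G-B$. Otherwise $e$ is not $S_\lambda$-pivotal. Lemma \ref{lem:fragile}, applied in $G-B$, gives
\[
\E[N(u)^q;\ e\text{ is $S_\lambda$-pivotal}]\le K\lambda^{q/2}\,\PP(e\text{ is $S_\lambda$-pivotal}),\qquad q\in\{2,3\}.
\]
The same bound holds for $v$, and (ii) follows.
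\end{proof}

Using many values of $\lambda$ at once gives a first gain over Lemma \ref{lem:BK}.

\begin{lemma}\label{lem:log}
For every $\delta>0$ there is $\lambda=\lambda(\delta)\ge1$ such that, for all $G$ and $T$ with $\lambda|T|\le m$ and all $p\in[1/4,1/2]$,
\[
\E[I_p(S_\lambda)]\le\delta m/\sqrt\lambda .
\]
\end{lemma}

\begin{proof}
We first show that, for every set $T$ and every integer $L\ge1$,
\begin{equation}\label{eq:log}
I_p(T)\le K\sqrt{m|T|/L}+4^L|T|.
\end{equation}
Since $I_p(T)\le m$, we may assume that $4^L|T|\le m$.

Let $y_e(t)$ be the conditional probability of $P_e$, given all labels and the states of the edges with label larger than $t$. It does not depend on $U_e$ or $\omega_e$. When the edges are revealed in decreasing order of their labels, the martingale of $\kappa_T$ has increment $-(\omega_e-p)y_e(U_e)$ at $e$. By Lemma \ref{lem:BK},
\begin{equation}\label{eq:y}
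\sum_e\int_0^1\E[y_e(t)^2]\,dt=\frac{\Var(\kappa_T)}{p(1-p)}\le K|T|.
\end{equation}

For $\lambda=4^j$ with $0\le j<L$, we have $\E|S_\lambda|\le3m/\lambda$. Lemmas \ref{lem:BK} and \ref{lem:thin} (ii) then give $\sum_e\E[Y_e^\lambda(t)^2]\le Km2^j$ for $t\le t_\lambda=2^{-j-1}$. Put
\[
Y_e(t)=\sum_{j=0}^{L-1}Y_e^{4^j}(t)\one_{\{t\le2^{-j-1}\}}.
\]
By Minkowski's inequality and a geometric sum, $\sum_e\E[Y_e(t)^2]\le Km\min(1/t,2^L)$. Hence
\begin{equation}\label{eq:Y}
\sum_e\int_0^1\E[Y_e(t)^2]\,dt\le KmL.
\end{equation}
The variable $Y_e(t)$ is determined by $\omega^t$ and the sets $\Gamma_\lambda$, so $\E[\one_{P_e}Y_e(t)]=\E[y_e(t)Y_e(t)]$. We sum Lemma \ref{lem:thin} (i) over the $L$ values of $\lambda$, and apply the Cauchy--Schwarz inequality with (\ref{eq:y}) and (\ref{eq:Y}). This gives
\[
L\,I_p(T)\le2\sum_e\int_0^1\E[y_e(t)Y_e(t)]\,dt\le K\sqrt{|T|\,mL},
\]
which proves (\ref{eq:log}).

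Now let $\lambda\geq 1$ satisfy $\lambda|T|\le m$, and apply (\ref{eq:log}) to each realization of $S_\lambda$. Since $\E|S_\lambda|\le3m/\lambda$, Jensen's inequality yields
\[
\E[I_p(S_\lambda)]\le\frac{m}{\sqrt\lambda}\Big(\frac{K}{\sqrt L}+\frac{3\cdot4^L}{\sqrt\lambda}\Big).
\]
It remains to choose first $L$ and then $\lambda$ large enough.
\end{proof}

We now turn this gain into a power by passing to minors.

\begin{proof}[Proof of Proposition \ref{prop:power}]
Let $p=1/2$. We will choose $\delta\in(0,1)$ and $\gamma\in[2/5,1/2)$ below, and we take $\lambda=\lambda(\delta)$ from Lemma \ref{lem:log}. Until these choices are made, $K$ does not depend on $\delta$, $\lambda$ or $\gamma$.

Fix $m_0\geq 1$. Let $M$ be the supremum of $I_{1/2}(T)/(|T|^{1-\gamma}m^\gamma)$ over all graphs with $1\le m\le m_0$ edges and all nonempty $T$. It is finite, because $I_{1/2}(T)\le m$. For the same reason, the ratio is at most $\lambda$ when $m<\lambda|T|$.

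Consider a graph with $\lambda|T|\le m\le m_0$. For $0<t\le t_\lambda$ and $j\ge0$, define
\[
B_{e,j}(t)=\big\{2^j\sqrt\lambda\le Y_e^\lambda(t)<2^{j+1}\sqrt\lambda\big\},\qquad E_j(t)=\{e:U_e\le t\text{ and }B_{e,j}(t)\text{ occurs}\}.
\]
Neither $P_e$ nor $B_{e,j}(t)$ depends on $U_e$. By Markov's inequality, Lemma \ref{lem:thin} (ii) with $q=3$, and Lemma \ref{lem:log} at the parameter $(1-t)/2$,
\begin{equation}\label{eq:Ej}
\E|E_j(t)|=t\sum_e\PP(B_{e,j}(t))\le Kt\,8^{-j}\,\delta m/\sqrt\lambda .
\end{equation}

The set $E_j(t)$ is determined by the labels, by $\Gamma_\lambda$, and by the states of the edges with label larger than $t$. It contains none of those edges. Condition on this information, and then on the states of all edges outside $E_j(t)$. The edges of $E_j(t)$ are still independent, each open with probability $1/2$. Contracting or deleting the other edges according to their states gives a minor with $|E_j(t)|\leq m_0$ edges. The image of $T$ in this minor has at most $|T|$ vertices. An edge of $E_j(t)$ is pivotal for this image exactly when $P_e$ occurs. By the definition of $M$ and Jensen's inequality,
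\begin{equation}\label{eq:ind}
t\sum_e\PP\big(P_e\cap B_{e,j}(t)\big)=\E\Big[\sum_{e\in E_j(t)}\one_{P_e}\Big]\le M|T|^{1-\gamma}\big(\E|E_j(t)|\big)^\gamma .
\end{equation}

The variable $Y_e^\lambda(t)$ is either zero or at least $\sqrt\lambda$. Inserting (\ref{eq:Ej}) and (\ref{eq:ind}) into Lemma \ref{lem:thin} (i), we obtain
\begin{align*}
I_{1/2}(T)&\le KM|T|^{1-\gamma}\sum_{j\ge0}2^j\sqrt\lambda\,\Big(\frac{8^{-j}\delta m}{\sqrt\lambda}\Big)^\gamma\int_0^{t_\lambda}t^{\gamma-1}\,dt\\
&\le K_0\,\delta^{2/5}\lambda^{1/2-\gamma}\,M\,|T|^{1-\gamma}m^\gamma .
\end{align*}
Here $K_0$ is an absolute constant, because $2^j8^{-j\gamma}\le2^{-j/5}$.

Choose $\delta$ so that $K_0\delta^{2/5}\le1/4$, which fixes $\lambda$. Then choose $\gamma\in[2/5,1/2)$ so that $\lambda^{1/2-\gamma}\le2$. We have shown that $M\le\max(\lambda,M/2)$, and hence $M\le\lambda$. None of these choices depends on $m_0$, so the proposition follows.
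\end{proof}

\section{Proof of Theorem \ref{thm:touch}}\label{app:touch}

Let $p=1/2$. For $\lambda\in\{1,2,4,\dots\}$, let $\mathcal{C}_\lambda$ be the set of clusters with $\lambda\le\deg(C)<2\lambda$. Clusters of degree zero have $J(C)=0$ and play no role. Given $\omega$, the clusters avoid $\Gamma_\lambda$ independently, each with probability $e^{-\deg(C)/\lambda}$. We interpolate between the following two estimates. The second is proved by the argument of Aizenman, Kesten and Newman \cite{AKN}.

\begin{lemma}\label{lem:moments}
With $\gamma$ as in Proposition \ref{prop:power}, we have
\[
\E\Big[\sum_{C\in\mathcal{C}_\lambda}J(C)\Big]\le Km\lambda^{\gamma-1}\qquad\text{and}\qquad\E\Big[\sum_{C\in\mathcal{C}_\lambda}J(C)^4\Big]\le Km\lambda .
\]
\end{lemma}

\begin{proof}
An edge counted in the first sum joins two distinct clusters of degree at least $\lambda$. Given $\omega$, it is $\Gamma_\lambda$-pivotal with probability at least $(1-e^{-1})^2$, and it is counted at most twice. By Proposition \ref{prop:power} and Jensen's inequality,
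\[
\E\Big[\sum_{C\in\mathcal{C}_\lambda}J(C)\Big]\le K\,\E[I_{1/2}(\Gamma_\lambda)]\le K(2m/\lambda)^{1-\gamma}m^\gamma .
\]
This is the first estimate.

Let $\mathcal{K}$ be the union of the clusters that meet $\Gamma_\lambda$. Fix a vertex $x$, and let $A_x$ be the event that $C(x)\in\mathcal{C}_\lambda$ and $x\notin\mathcal{K}$. On $A_x$, let $J'$ be the number of edges between $C(x)$ and $\mathcal{K}$. Outside $A_x$, let $J'=0$.

Let $Z$ be the sum of $2\omega_e-1$ over the edges that touch $C(x)$. Let $Z'$ be the same sum restricted to the edges that do not touch $\mathcal{K}$. On $A_x$, the edges between $C(x)$ and $\mathcal{K}$ are closed, so $J'=Z'-Z$.

Exploring $C(x)$ edge by edge shows that $Z$ is the value of a simple random walk at a stopping time. The same holds for $Z'$: we first reveal $\mathcal{K}$, and then explore the cluster of $x$ in $G-\mathcal{K}$. On $A_x$, both walks stop after fewer than $2\lambda$ steps. Doob's maximal inequality in $L^4$ therefore gives $\E[(J')^4]\le K\lambda^2$.

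On the other hand,
\[
\E[J'\mid\omega]\ge e^{-2}(1-e^{-1})\,J(C(x))\,\one_{\{C(x)\in\mathcal{C}_\lambda\}}.
\]
By Jensen's inequality, $\E[J(C(x))^4;\,C(x)\in\mathcal{C}_\lambda]\le K\lambda^2$. Every cluster in $\mathcal{C}_\lambda$ has degree at least $\lambda$, so
\[
\E\Big[\sum_{C\in\mathcal{C}_\lambda}J(C)^4\Big]\le\sum_x\frac{\deg(x)}{\lambda}\,\E\big[J(C(x))^4;\,C(x)\in\mathcal{C}_\lambda\big]\le Km\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:touch}]
Let $\theta\in(0,1)$ and $r=1+3\theta$. By H\"older's inequality and Lemma \ref{lem:moments},
\[
\E\Big[\sum_{C\in\mathcal{C}_\lambda}J(C)^r\Big]\le Km\,\lambda^{(1-\theta)(\gamma-1)+\theta}.
\]
At $\theta=1/3$, the exponent of $\lambda$ is $(2\gamma-1)/3<0$. We can therefore fix $\theta>1/3$ for which it is still negative. Then $r>2$, and summing over $\lambda\in\{1,2,4,\dots\}$ completes the proof.
\end{proof}

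\end{appendices}

\end{document}
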